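\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Lock}{\mathrm{Lock}}
\newcommand{\Open}{\mathrm{Open}}
\newcommand{\W}{\mathcal{W}}

\title{Locking a Basis Away: The Undecidability of Tarski's Recognition Problem for Relevant and Linear Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Can an algorithm decide whether a given finite set of theorems of a propositional calculus axiomatizes that calculus? Tarski raised the question in 1946. The most general negative answer known, due to Bokov, requires the weakening law $x\to(y\to x)$ and so excludes the relevant and linear logics. We prove that the answer is negative for every finitely axiomatized calculus that contains identity, prefixing, and suffixing. This covers $BB'I$, $BCI$, ticket entailment, entailment, and relevant implication, with or without further connectives. We then refine the construction to one formula. For every finitely axiomatized implicational logic that also contains $((x\to x)\to y)\to y$, it is undecidable whether a given theorem is a single axiom. Our construction recalls the behavior of the formula $XCB$, as analyzed by Wos, Ulrich, and Fitelson: an axiom is carried intact inside ever longer theorems and is released only at the end.
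\end{abstract}

\section{History, Significance, and Terminology}

This article answers, for the principal logics without weakening, a question that goes back to A.~Tarski's Princeton address of 1946 \cite{sinaceur}. Fix a propositional calculus. Is there an algorithm that decides whether a given finite set of its theorems suffices to axiomatize it? G.~Bokov \cite{bokov2} proved that there is none if the calculus contains
\[
x\to(y\to x). \tag{$K$}
\]
We show that there is none if the calculus contains the following three formulas.
\begin{gather*}
x\to x \tag{$I$}\\
(y\to z)\to((x\to y)\to(x\to z)) \tag{$B$}\\
(x\to y)\to((y\to z)\to(x\to z)) \tag{$B'$}
\end{gather*}
For $BCI$, entailment, relevant implication, and many other logics, we show that there is none even when the given set has just one member.

Our construction has a parallel in the proof by L.~Wos, D.~Ulrich, and B.~Fitelson \cite{wuf} that $XCB$ is a single axiom for the equivalential calculus. They deduce a known basis by condensed detachment, and they observe that each of their first seventeen steps contains a variant of $XCB$ as a subformula. The formulas grow, the copies ride along, and only late in the proof does the whole collapse to short theorems. This behavior had once led to the mistaken claim that $XCB$ is too weak.

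Our formulas behave similarly. An axiom is placed at the end of a formula that grows under detachment, and the formula collapses exactly when a given program halts. The idea suits logics without weakening because, until the collapse, nothing has to be thrown away.

\subsection{The Calculi}

Formulas are built from variables with the binary connective $\to$ and possibly finitely many other connectives. Arrows associate to the right. An \emph{identity} is a formula of the form $Z\to Z$. A formula is \emph{inert} if it has a main connective other than $\to$; propositional constants count as inert.

A \emph{calculus} has finitely many axioms and the rules of substitution and detachment. It may also have finitely many schematic \emph{side rules} with inert conclusions, such as adjunction or necessitation. We write $L$ for its set of theorems. A finite set $\Gamma$ is a \emph{basis} for $L$ if the formulas derivable from $\Gamma$ by these same rules are exactly the members of $L$. A \emph{single axiom} is a formula that forms a basis by itself. The set of bases is recursively enumerable, since a basis and the given axioms must derive one another.

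In any derivation, substitutions can be moved up to the axioms. Hence we have the following test.
\begin{quote}
$(\dagger)$ A set that contains every instance of every member of $\Gamma$, and is closed under detachment and the side rules, contains every formula derivable from $\Gamma$.
\end{quote}

Our two results concern a fixed calculus. Completeness is meant with respect to many-one reductions.

\begin{theorem}\label{t1}
Suppose that $L$ contains $I$, $B$, and $B'$. Then no algorithm decides, given a finite set of members of $L$, whether that set is a basis for $L$. The set of bases is $\Sigma_1$-complete.
\end{theorem}

\begin{theorem}\label{t2}
Suppose that $L$ contains $I$, $B$, $B'$, and
\[
((x\to x)\to y)\to y. \tag{$D$}
\]
Suppose also that $\to$ is the only connective or that $L$ contains $K$. Then no algorithm decides, given one member of $L$, whether it is a single axiom for $L$. The set of single axioms is $\Sigma_1$-complete.
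\end{theorem}

Theorem~\ref{t1} applies to $BB'I$ (also called $P$--$W$), to the systems $T$, $E$, $R$, and $RM$ of \cite{ab}, to $T_\to$, $E_\to$, and $R_\to$, and to $BCI$ and the usual Hilbert systems for linear logic. Theorem~\ref{t2} applies to $E_\to$, $R_\to$, $BCI$, and all their finitely axiomatized implicational extensions. It also applies to intuitionistic and classical logic in their full languages.

\subsection{History}

S.~Linial and E.~Post \cite{lp} announced the negative answer for classical logic, and M.~Yntema \cite{yntema} supplied a full proof. A.~Kuznetsov \cite{kuz} extended it to all superintuitionistic calculi, and R.~Harrop \cite{harrop} to all calculi containing $K$ and $I$. New proofs by means of tag systems were given by E.~Zolin \cite{zolin} and Bokov \cite{bokov1}. Finally, Bokov \cite{bokov2} removed $I$ from Harrop's hypothesis. That paper surveys the subject and is the closest predecessor of Theorem~\ref{t1}. We know of no earlier result of this kind for a calculus that lacks $K$.

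Three neighboring results should be distinguished from ours. First, it is undecidable whether an arbitrary finite set of formulas derives a fixed formula (J.~Marcinkowski \cite{marc}, and in full generality \cite{bokov2}). The sets used there need not consist of theorems of the calculus one wishes to axiomatize. Second, if $L$ is itself undecidable, as $T$, $E$, and $R$ are \cite{urq,knud}, then so is its set of bases, because one can append to a basis a formula of unknown status. This argument says nothing about sets known to consist of theorems, and nothing about decidable logics such as $BCI$, $R_\to$, or $T_\to$ \cite{bd}. Third, M.~Gladstone \cite{glad} constructed single axioms with undecidable sets of consequences. Theorem~\ref{t2} instead fixes the logic and varies the axiom.

We borrow several ideas. Simulating a machine and releasing a basis when it halts is the common plan of the cited undecidability proofs, and a guard formula that blocks unwanted detachments appears in \cite{bokov1}. Packing theorems into a tuple is Tarski's device for obtaining single axioms \cite{tarski}. A.~Rezus \cite{rezus} carried that device over to logics without weakening by using solvability in the $\lambda$-calculus. What we add is a simulation that needs only $I$, $B$, and $B'$, and a packing that yields no unwanted consequences.

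Section~2 builds the simulation. Section~3 proves Theorem~\ref{t1} and refines the proof to obtain Theorem~\ref{t2}. Section~4 examines what the results imply for the search for axioms, and Section~5 is a summary.

\section{A Method for Locking a Basis}

Throughout, $L$ contains $I$, $B$, and $B'$. We write $U\le V$ for $U\to V\in L$. If $U\in L$ and $U\le V$, then $V\in L$.

The method has three ingredients. We put identities in front of a theorem in order to record a computation. We put in front of these a lock, that is, an antecedent that cannot yet be proved. And we supply axioms that advance the computation and remove the lock when the computation halts.

The \emph{parts} of a formula $Z$ are $Z$ itself and, if $Z$ is $U\to V$, the parts of $U$ and of $V$. The latter are the \emph{proper parts} of $Z$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(a)] The relation $\le$ is reflexive and transitive. If $U\le V$, then $(Z\to U)\le(Z\to V)$ and $(V\to Z)\le(U\to Z)$.
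\item[(b)] If $H$ is a part of $Z$, then $(H\to H)\le(Z\to Z)$.
\item[(c)] If $H$ is a proper part of $Z$, then $Z\le((H\to H)\to Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from $I$, $B$, and $B'$ by detachment. For the rest, let $Z$ be $U\to V$. The formulas $(V\to V)\to(Z\to Z)$ and $(U\to U)\to(Z\to Z)$ are instances of $B$ and $B'$, so (b) follows by induction. The formulas $Z\to(U\to U)\to Z$ and $Z\to(V\to V)\to Z$ are also instances of $B$ and $B'$, so (c) follows from (a) and (b).
\end{proof}

To tell formulas apart we use their \emph{height}. An identity has height $0$. If $U\ne V$ and $U$ has height $n$, then $U\to V$ has height $n+1$. No other formula has a height.

Let $q$ be any formula. It will be a variable except in the start formulas below. Put $i=q\to q$, and write $i^m\to Z$ for $Z$ preceded by $m$ antecedents $i$. Define
\[
M_0=i,\qquad M_{n+1}=M_n\to(i\to M_n).
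\]
Every instance of $M_n$ has height $n$, since no formula equals one of its proper parts. Because $q$ is a proper part of $M_n$, Lemma~\ref{basic}(c) shows that $M_{n+1}\in L$. Thus $M_n\in L$ for all $n$, and a detachment gives $i\le M_n$. Consequently $M_{n+1}\le(i\to i\to M_n)$, and by induction
\begin{equation}\label{marks}
i\ \le\ M_n\ \le\ (i^{2n}\to i).
\end{equation}

The lock is $M_3$. For a list $C=(C_1,\dots,C_r)$ of formulas, define
\begin{align*}
\Lock(C;Z)&=M_3\to i^6\to(C_1\to C_1)\to\cdots\to(C_r\to C_r)\to Z,\\
\Open(C;Z)&=i\to i^6\to(C_1\to C_1)\to\cdots\to(C_r\to C_r)\to Z.
\end{align*}

\begin{lemma}\label{lock}
\begin{enumerate}
\item[(a)] $\Lock(C;Z)\le\Open(C;Z)$.
\item[(b)] If $q,C_1,\dots,C_r$ are proper parts of $Z$, then $Z\le\Lock(C;Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $i\le M_3$. For (b), put $Z'=(C_1\to C_1)\to\cdots\to(C_r\to C_r)\to Z$. Then
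\[
Z\ \le\ Z'\ \le\ (i\to Z')\ \le\ \big((i^6\to i)\to(i^6\to Z')\big)\ \le\ (M_3\to i^6\to Z').
\]
The first two steps use Lemma~\ref{basic}(c). The third is six uses of $(U\to V)\le((i\to U)\to(i\to V))$, which is an instance of $B$. The last uses (\ref{marks}).
\end{proof}

Next we choose the machines. A \emph{program} $\Pi$ with $r$ counters assigns to each $\varepsilon\in\{0,1\}^r$ either the instruction \emph{halt} or a vector $\delta\in\{-1,0,1\}^r$, with $\delta_l\ge0$ whenever $\varepsilon_l=0$. The \emph{sign} of a vector in $\mathbb N^r$ is the $\varepsilon$ that has $1$ exactly at its nonzero entries. The program starts at the zero vector and repeatedly adds the $\delta$ assigned to the current sign. It halts if it reaches a sign to which \emph{halt} is assigned.

The halting problem for programs is $\Sigma_1$-complete. Indeed, this is so for two-counter machines started with empty counters \cite{minsky}. Such a machine becomes a program when, for each instruction but the first, we add a counter that is $1$ while that instruction is current and $0$ otherwise.

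Numbers are represented as follows. A formula has \emph{value} $0$ if it has the form $J\to J\to Z$ with $J$ an identity. It has value $n+1$ if it is $V\to V$ with $V$ of value $n$. A formula has at most one value, because $J\to(J\to Z)$ is never an identity.

Let $q,z,w_1,\dots,w_r$ be distinct variables. For each $\varepsilon$, put
\[
C_l=\begin{cases} i\to i\to w_l&\text{if }\varepsilon_l=0,\\ w_l\to w_l&\text{if }\varepsilon_l=1.\end{cases}
\]
If $\Pi$ assigns \emph{halt} to $\varepsilon$, the \emph{step formula} for $\varepsilon$ is
\[
R_\varepsilon=\Lock(C;z)\to\Open(C;z).
\]
If $\Pi$ assigns $\delta$ to $\varepsilon$, let $C'_l$ be $w_l$, $C_l$, or $C_l\to C_l$ according as $\delta_l$ is $-1$, $0$, or $1$. The step formula is then
\[
R_\varepsilon=\Lock(C;z)\to\Lock(C';\Open(C;z)).
\]
Since $q$ and each $C'_l$ are proper parts of $\Open(C;z)$, Lemma~\ref{lock} shows that every step formula is in $L$.

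Now fix a basis $\Delta$ for $L$ that has no variable as a member. (If a variable is a theorem, then $\{I,\ x\to y\}$ is such a basis.) For each implication $A\in\Delta$, take $q$ to be the antecedent of $A$, put $Z_A=i\to i\to A$, and define the \emph{start formula}
\[
S_A=\Lock(Z_A,\dots,Z_A;\ i\to Z_A).
\]
By Lemmas~\ref{basic}(c) and \ref{lock}(b), we have $A\le(i\to Z_A)\le S_A$, so $S_A\in L$.

\section{Proof and Refinement}

Let $\Gamma_\Pi$ consist of $I$, the step formulas, the start formulas, and the inert members of $\Delta$. This finite subset of $L$ is computable from $\Pi$.

\begin{lemma}\label{halts}
If $\Pi$ halts, then $\Gamma_\Pi$ is a basis for $L$.
\end{lemma}

\begin{proof}
It suffices to derive each implication $A\in\Delta$. Take $q$ to be the antecedent of $A$, and put $V^{(0)}=Z_A$ and $V^{(n+1)}=V^{(n)}\to V^{(n)}$. We claim that, for each vector $(n_1,\dots,n_r)$ reached by $\Pi$, we can derive a formula
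\[
\Lock(V^{(n_1)},\dots,V^{(n_r)};Z)
\]
in which $Z$ is $A$ preceded by some identities as antecedents.

For the zero vector, $S_A$ is such a formula. Given one for a vector of sign $\varepsilon$, substitute in $R_\varepsilon$ the antecedent of $A$ for the variable $q$ and $Z$ for $z$. For $w_l$, substitute $A$ if $n_l=0$ and $V^{(n_l-1)}$ otherwise. Then detach. If $\Pi$ continues, the result is such a formula for the next vector, because all the antecedents that $\Open$ adds are identities. If $\Pi$ halts, the result is $A$ preceded by identities, and we detach these with instances of $I$.
\end{proof}

For the converse, call a formula a \emph{state} if it has the form
\[
F\to J_1\to\cdots\to J_6\to(V_1\to V_1)\to\cdots\to(V_r\to V_r)\to Z,
\]
where $F$ has height $3$, the $J_l$ are identities, and $V_1,\dots,V_r$ have values that form a vector reached by $\Pi$. Every instance of a start formula is a state. A \emph{machine formula} is a state or an instance of a step formula.

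\begin{lemma}\label{machine}
States have height $4$, and instances of step formulas have height $5$. Let $U\to V$ be a machine formula. Then $U$ has height $3$ or $4$. If $U$ is a state and $\Pi$ does not halt, then $V$ is a state.
\end{lemma}

\begin{proof}
Suppose that $F$ has height $3$ and $J$ is an identity. Then $F$ differs from $J\to Z$, because the antecedent of $F$ has height $2$. So $F\to J\to Z$ has height $4$. This covers the states and the antecedents of all instances of step formulas.

No instance of a step formula is an identity. For a halting step formula, an instance of $M_3$ would have to equal an instance of $i$. For any other, the formula substituted for $z$ would have to be a proper part of itself. Hence these instances have height $5$, and the claim about the height of $U$ follows.

Finally, suppose that $U$ is a state, with values $n_1,\dots,n_r$. Then $U\to V$ has height at least $5$ or is an identity; being a machine formula, it is $R_\varepsilon\sigma$ for some $\varepsilon$ and some substitution $\sigma$. Thus $C_l\sigma$ has value $n_l$. If $\varepsilon_l=0$, the form of $C_l$ forces $n_l=0$. If $\varepsilon_l=1$, it forces $n_l>0$, and $w_l\sigma$ has value $n_l-1$. So $\varepsilon$ is the sign of a vector that $\Pi$ reaches. As $\Pi$ does not halt, it assigns a vector $\delta$ to $\varepsilon$. Then $C'_l\sigma$ has value $n_l+\delta_l$, and $V$ is a state.
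\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
Suppose that $\Pi$ does not halt. Let $\W_0$ consist of the identities, the machine formulas, and the inert formulas. It contains all instances of the members of $\Gamma_\Pi$ and is closed under the side rules. It has no member of height $3$, and its members of height $4$ are states.

Suppose that $U\to V$ and $U$ are in $\W_0$. If $U\to V$ is an identity, then $V=U$. Otherwise it is a machine formula, and Lemma~\ref{machine} shows first that $U$ is a state and then that $V$ is one. So $\W_0$ is closed under detachment. By $(\dagger)$, the theorem $M_3$ is not derivable from $\Gamma_\Pi$.

With Lemma~\ref{halts}, this shows that $\Gamma_\Pi$ is a basis if and only if $\Pi$ halts.
\end{proof}

\subsection{Discarding a Formula without Weakening}

From here to the end of Section~3 we assume the hypotheses of Theorem~\ref{t2}. We wish to replace $\Gamma_\Pi$ by one formula. To extract one item from a package we must dispose of the others, and without $K$ this takes some preparation.

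If $T\in L$ is an implication with antecedent $U$, then $(U\to U)\le T$ by Lemma~\ref{basic}(c). Hence $(T\to Z)\le((U\to U)\to Z)$, and $D$ gives
\begin{equation}\label{assert}
(T\to Z)\le Z\qquad\text{for every implication }T\in L.
\end{equation}

The next lemma provides an antecedent that can absorb either a prescribed formula or an identity. Its proof rests on linearity, the counterpart for $\lambda$-terms of the 2-property discussed in \cite{wuf}. The middle step is the linear case of solvability by identities; compare \cite{bar,rezus}.

\begin{lemma}\label{slot}
For every formula $F$ and variable $y$, one can compute a formula $P$ and substitutions $\sigma,\tau$ that fix $y$, such that $P\le(y\to y)$, $P\sigma$ is an instance of $F$, and $P\tau$ is an identity.
\end{lemma}

\begin{proof}
If $L$ contains $K$, let $P$ be a variable other than $y$. So assume that $\to$ is the only connective. Let $L_0\subseteq L$ be the logic with axioms $I$, $B$, $B'$, and $D$. Its theorems are exactly the simple types of the terms built by application from
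\[
\mathbf I=\lambda x.x,\quad \mathbf B=\lambda fgx.f(gx),\quad \mathbf B'=\lambda fgx.g(fx),\quad \mathbf D=\lambda x.x\mathbf I.
\]
These terms are closed and \emph{linear}: each $\lambda$ binds exactly one occurrence of its variable. We use two standard facts from \cite[Section 2C and Chapter 3]{hindley}. If a term reduces to another by $\beta$-contractions that neither duplicate nor erase an argument, then every type of the second term is a type of the first. And every typable closed term has a principal type, whose instances are exactly its types.

\emph{Step 1.} Put $t_0=y\to y$ and $t_{n+1}=t_n\to t_n$. In $L_0$ we have $t_0\le t_1$ by Lemma~\ref{basic}(c) and $t_1\le t_0$ by (\ref{assert}). By induction and Lemma~\ref{basic}(a), every formula $N$ built from $t_0$ with $\to$ satisfies $t_0\le N\le t_0$ in $L_0$. Let $F^*$ result from substituting $t_0$ for every variable of $F$. Then $F^*\to t_0$ is in $L_0$, so it is a type of some term $c$ built as above.

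\emph{Step 2.} For every closed linear term $u$, the term $u\,\mathbf I\cdots\mathbf I$ reduces to $\mathbf I$ if enough copies of $\mathbf I$ are supplied. We argue by induction on the number of $\lambda$'s in $u$. A contraction preserves linearity and removes one $\lambda$, so we may suppose that $u$ is normal, say $u=\lambda x_1\dots x_n.\,x_j u_1\cdots u_l$. If $l=0$, then $u=\mathbf I$. If $l>0$, apply $u$ to $n$ copies of $\mathbf I$ and perform the $n$ outer contractions. The result has as many $\lambda$'s as $u$ and has a redex at its head. One more contraction brings it under the induction hypothesis.

\emph{Step 3.} By Step 2, choose $m\ge1$ such that $c\,\mathbf I$ followed by $m$ copies of $\mathbf I$ reduces to $\mathbf I$. Put $e_0=c$, $e_{n+1}=\mathbf B\mathbf D e_n$, and $e=e_m$. Substituting $t_{m-1}$ for $y$ shows that $c$ has a type $F'\to t_m$, where $F'$ is an instance of $F$. Since $\mathbf D$ has each type $t_{n+1}\to t_n$, the term $e$ has the type
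\[
F'\to(y\to y).
\]
On the other hand, $e\,\mathbf I$ reduces to $c\,\mathbf I$ followed by $m$ copies of $\mathbf I$, and so to $\mathbf I$. All the contractions are linear. Hence $e\,\mathbf I$ has the type $y\to y$, and $e$ has a type
\[
J\to(y\to y),
\]
where $J$ is a type of $\mathbf I$, that is, an identity.

\emph{Step 4.} The principal type of $e$ is not a variable, since $L_0$ is consistent. Write it as $P_0\to Q_0$, renamed so that $y$ does not occur in it. Because $y\to y$ is an instance of $Q_0$, the formula $Q_0$ is a variable or an implication between variables. Substitute for the variables of $Q_0$, and for no others, so that $Q_0$ becomes $y\to y$. Call the resulting type $P\to(y\to y)$. It is a type of $e$, so it lies in $L_0$. Any substitution that turns $Q_0$ into $y\to y$ agrees with ours on the variables of $Q_0$. Therefore both types found in Step 3 are instances of $P\to(y\to y)$ under substitutions that fix $y$. These substitutions are $\sigma$ and $\tau$.

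Since $L$ is recursively enumerable, suitable $P$, $\sigma$, and $\tau$ can be found by search.
\end{proof}

Substituting any formula $a$ for $y$ in $P\sigma$ gives an instance of $F$, which we denote by $F^a$, such that $F^a\le(a\to a)$.

\subsection{From Many Axioms to One}

For formulas $F_1,\dots,F_n$, renamed so as to share no variables, and a new variable $p$, put
\[
\langle F_1,\dots,F_n\rangle=(F_1\to\cdots\to F_n\to p)\to p.
\]
Its instances are exactly the formulas $(F'_1\to\cdots\to F'_n\to Z)\to Z$ in which each $F'_l$ is an instance of $F_l$ and $Z$ is arbitrary. If the $F_l$ are implications in $L$, then $\langle F_1,\dots,F_n\rangle\in L$ by (\ref{assert}).

Let $Y$ and $N$ be implications in $L$, and let $a$ be the antecedent of $N$. Define
\begin{align*}
X&=\langle I,I,Y\rangle,\\
E&=Y^a\to X^a\to N,\\
\Theta&=(y\to y)\to P\to Y^y\to y\to y,\\
G(Y,N)&=\langle I,\Theta,I,E,Y,X\rangle,
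\end{align*}
where $P$ is given by Lemma~\ref{slot} for the formula $E$ and the variable $y$.

By Lemma~\ref{basic}(c) and (a), we have $N\le((a\to a)\to(a\to a)\to N)\le E$. In the same way $(y\to y)\le\Theta$. So all four formulas are in $L$. We record two properties of $\Theta$. In them, $E'$ denotes an instance of $E$, the formulas $Y'$ and $Y''$ are instances of $Y$, and $J$ is an identity.
\begin{enumerate}
\item[($\Theta$1)] For every formula $Z$, the formula $\Theta$ has instances of both forms
\[
(Z\to Z)\to E'\to Y'\to Z\to Z,\qquad (Z\to Z)\to J\to Y''\to Z\to Z.
\]
\item[($\Theta$2)] Every instance of $\Theta$ has the form $(Z\to Z)\to F\to Y''\to Z\to Z$ for some formulas $Z$ and $F$.
\end{enumerate}
For ($\Theta$1), apply $\sigma$ or $\tau$ and then substitute $Z$ for $y$. Property ($\Theta$2) is immediate.

\begin{lemma}\label{fork}
From $G=G(Y,N)$ alone one can derive $N$. From $G$ and $I$ one can derive $Y$.
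\end{lemma}

\begin{proof}
We first show that, for every instance $X'$ of $X$, there is an identity $J^*$ such that $J^*\to X'$ is an instance of $G$. By ($\Theta$1), take an instance
\[
\Theta_1=(X'\to X')\to E'\to Y'\to X'\to X'
\]
of $\Theta$. Then
\[
\big((\Theta_1\to\Theta_1)\to\Theta_1\to(X'\to X')\to E'\to Y'\to X'\to X'\big)\to X'
\]
is an instance of $G$, and its antecedent is the identity $(\Theta_1\to\Theta_1)\to(\Theta_1\to\Theta_1)$.

In particular, $G$ and $I$ yield $X$. With $J_0=Y\to Y$, the formula $((J_0\to J_0)\to J_0\to Y\to Y)\to Y$ is an instance of $X$, and its antecedent is again an identity. So $G$ and $I$ yield $Y$.

To derive $N$, put $T=E\to E$. By ($\Theta$1), take an instance
\[
\Theta_2=(T\to T)\to J\to Y''\to T\to T
\]
of $\Theta$. Then $X'=\Theta_2\to T\to T$ is an instance of $X$. By the first paragraph, $U=J^*\to X'$ is an instance of $G$ for some identity $J^*$. Writing out the last $T$, and then the last $E$, we get
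\[
U=J^*\to\Theta_2\to T\to E\to Y^a\to X^a\to N.
\]
So $U\to N$ is also an instance of $G$, and $N$ follows by detachment.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
We may assume that $\Delta$ has no inert member. This is automatic if $\to$ is the only connective. If $L$ contains $K$, add $I$ to $\Delta$ and replace each inert $A$ by $(y\to y)\to A$.

List the step and start formulas for $\Pi$ as $Y_1,\dots,Y_k$. Define
\[
G_{k+1}=I,\qquad G_j=G(Y_j,G_{j+1})\quad(j=k,\dots,1),\qquad G_\Pi=G_1.
\]
Write $X_j$, $E_j$, and $\Theta_j$ for the formulas used in forming $G_j$. The formula $G_\Pi$ is in $L$ and is computable from $\Pi$. By Lemma~\ref{fork}, it yields $G_2,\dots,G_k$ and $I$ in turn, and then every $Y_j$. So if $\Pi$ halts, $G_\Pi$ is a single axiom by Lemma~\ref{halts}.

Suppose now that $\Pi$ does not halt. Let $\W$ consist of $\W_0$ and all instances of the $G_j$ and the $X_j$ for $1\le j\le k$. Each added formula has the form $(J\to F)\to Z$ with $J$ an identity, so its height is at most $2$. Thus $\W$, like $\W_0$, has no member of height $3$, its members of height $4$ are states, and it is closed under the side rules. By $(\dagger)$, it remains only to show that $\W$ is closed under detachment, for then $M_3$ is not derivable from $G_\Pi$.

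Let $U\to V$ and $U$ be in $\W$. We prove that $V\in\W$ by induction on the length of $U\to V$.

\emph{Case 1: $U\to V$ is an identity or a machine formula.} The argument given for $\W_0$ applies unchanged.

\emph{Case 2: $U\to V$ is an instance of $X_j$.} Then $U=J\to J'\to Y'\to V$, where $J$ and $J'$ are identities and $Y'$ is an instance of $Y_j$, hence a machine formula. All three are in $\W$, and three uses of the induction hypothesis give $V\in\W$.

\emph{Case 3: $U\to V$ is an instance of $G_j$.} Then $U=J\to U'$, where
\[
U'=\Theta'\to J'\to E'\to Y'\to X'\to V.
\]
Here $J$ and $J'$ are identities, and $\Theta',E',Y',X'$ are instances of $\Theta_j,E_j,Y_j,X_j$. By the induction hypothesis, $U'\in\W$. By ($\Theta$2),
\begin{equation}\label{theta}
\Theta'=(Z\to Z)\to F\to Y''\to Z\to Z,
\end{equation}
where $Y''$ is a machine formula. So $\Theta'$ has height at most $1$, and $U'$ has height at most $2$. Hence $U'$ is neither inert nor a machine formula. Three possibilities remain.
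\begin{enumerate}
\item[(i)] $U'$ is an identity. Then $\Theta'=J'\to E'\to Y'\to X'\to V$. Comparison with (\ref{theta}) shows that $X'\to V$ is $Z\to Z$. So $V=X'\in\W$.
\item[(ii)] $U'$ is an instance of some $X_l$. The consequent of $U'$ is then what remains of $\Theta'$ after three antecedents are removed, namely $Z\to Z$. That is, $J'\to(E'\to Y'\to X'\to V)$ is an identity, so
\[
J'=E'\to(Y'\to X'\to V).
\]
Since $J'$ is itself an identity, $E'=Y'\to X'\to V$. By the definition of $E_j$, it follows that $V$ is an instance of $G_{j+1}$. So $V\in\W$.
\item[(iii)] $U'$ is an instance of some $G_l$ with $l\le k$. The third antecedent of $\Theta'$ is then an identity, because the third component of $G_l$ is $I$. But by (\ref{theta}) that antecedent is $Y''$, which has height $4$ or $5$. So this possibility does not arise.
\end{enumerate}
Therefore $G_\Pi$ is a single axiom if and only if $\Pi$ halts.
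\end{proof}

\noindent\textbf{Open Questions.} Does Theorem~\ref{t1} remain true if one of $I$, $B$, and $B'$ is dropped from its hypothesis? Does Theorem~\ref{t2} extend to logics that have further connectives but lack $K$, such as the implication--negation fragment of $R$?

\section{Close Inspection of the Locked Bases}

A candidate axiom is usually settled in one of two ways. Either a search finds a proof of a known basis, or a finite matrix shows that no such proof exists. We now show that each method has limits, and we then look at how our formulas behave.

\subsection{The Resistance to Search}

Suppose that there are no side rules. Every formula derivable from $\Gamma$ is then an instance of one derivable by condensed detachment \cite{kalman}. For a basis $\Gamma$, let $\ell(\Gamma)$ be the least number of condensed detachments needed to obtain, for each member of $\Delta$, a formula of which it is an instance.

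\begin{corollary}
Under the hypotheses of Theorem~\ref{t1}, no computable function of $\Gamma$ bounds $\ell(\Gamma)$ for all bases $\Gamma$. Under those of Theorem~\ref{t2}, the same holds for single axioms.
\end{corollary}

\begin{proof}
Up to renaming, there are only finitely many proofs from $\Gamma$ by condensed detachment with a given number of steps, and they can be listed. A computable bound would therefore decide whether $\Gamma_\Pi$, or $G_\Pi$, axiomatizes $L$.
\end{proof}

For the next statement, a \emph{finite matrix} is a finite algebra for the connectives together with a set of designated elements that is preserved by detachment and the side rules.

\begin{corollary}
Under the hypotheses of Theorem~\ref{t1}, there is a finite set $\Gamma\subseteq L$ that is not a basis, although every finite matrix that validates $\Gamma$ validates all of $L$. Under those of Theorem~\ref{t2}, the set $\Gamma$ can be taken to have one member.
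\end{corollary}

\begin{proof}
Otherwise $\Pi$ would fail to halt exactly when some finite matrix validates $\Gamma_\Pi$ (respectively, $G_\Pi$) and refutes a member of $\Delta$. The programs that fail to halt would then be recursively enumerable.
\end{proof}

\subsection{The Behavior of $\Gamma_\Pi$ and $G_\Pi$}

In $BB'I$, no two distinct formulas imply each other \cite{mm}. Thus, when Lemma~\ref{basic}(c) lengthens $Z$ to $(H\to H)\to Z$, no implication of that logic leads back. This is why our step formulas keep the entire record of the computation. The record is nevertheless easy to remove by detachment, since it consists of identities. The lock serves only to postpone that removal.

The formula $G_\Pi$ has the same easy beginning whether or not $\Pi$ halts. It yields $x\to x$ in $k$ detachments, and it yields all of $\Gamma_\Pi$ in $2k$ more. A proof of reflexivity was the first encouraging sign in the study of $XCB$ \cite{wuf}. For $G_\Pi$, that sign is always present and carries no information.

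\section{Summary}

For calculi with weakening, it was known that no algorithm recognizes axiomatizations. We have shown that identity, prefixing, and suffixing lead to the same conclusion, even when the candidate axioms are known to be theorems. This answers Tarski's question for ticket entailment, entailment, relevant implication, $BCI$, and all their finitely axiomatized extensions.

For implicational logics that also contain $((x\to x)\to y)\to y$, the problem is already undecidable for one formula. Individual candidates can still be settled, as $XCB$ was, but no one procedure settles them all.

\end{document}
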